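# Spin Foam Perturbation Theory at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider arbitrary complex perturbations of the vertex amplitudes of a topological state sum model, in any dimension, on uniformly subdivided manifolds. Suppose the model has a single physical state on the sphere. We prove that each perturbed evolution operator, divided by the exponential of a sum of local terms, equals the topological one up to an error exponentially small in the linear size of spacetime. This holds for all couplings in a disc whose radius is independent of the number of simplices, and it does not require unitarity. The condition on the sphere is also necessary, so we obtain a precise form of a stability conjecture of Kong and Wen. We also prove Baez's dilute gas formula, with a rate of convergence, for uniform subdivisions, and show that it fails for general triangulations of bounded valence.

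## 1. Introduction

A spin foam model on a triangulated spacetime computes amplitudes by summing a product of local weights over labellings of the simplices. For special weights the result is independent of the triangulation. Examples include:

- the Turaev–Viro model in 3 dimensions, for any spherical fusion category [1, 2];
- the Crane–Yetter model in 4 dimensions [3];
- the Dijkgraaf–Witten model and its analogues in other dimensions [4].

Baez [5] perturbed the weights of the top-dimensional simplices of such a model, using a coupling constant $\lambda$. If there are $|\mathcal V|$ such simplices, his expansion is useful for $|\lambda|\ll1/|\mathcal V|$. In the 'dilute gas limit' $\lambda=g/|\mathcal V|$ he found that the series exponentiates. When the sphere has a single physical state, it only rescales the topological amplitudes.

His argument takes the limit term by term and assumes two conjectures. The second says that each order involves finitely many classes of configurations. Faria Martins and Miković [6] argued that this is false in general. They recovered it for special triangulations of 3-manifolds, and also studied the limit with $\lambda^2|\mathcal V|$ fixed. In all these limits $\lambda$ tends to zero.

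At fixed $\lambda$ the question is one of stability. Kong and Wen [7, Conjecture 16] conjectured that a topological state sum is stable exactly when $|Z_0(S^{n-1}\times S^1)|=1$. Wen and Wang [8] restated this conjecture, and proposed that the partition function in a topological phase is a local volume factor times a topological invariant.

Rigorous results are known in neighbouring settings. Bravyi, Hastings and Michalakis [9] proved stability of the gap of topological Hamiltonians under Hermitian perturbations. For finite nonabelian gauge groups, linking of defects obstructs the usual cluster expansion [10], and Adhikari and Cao [11] proved decay of correlations without one. Yin, Li, Khemani and Rakovszky [12] recently constructed an expansion that accounts for linking, and verified its hypotheses for a class of stabilizer Hamiltonians. Ren, Davydova, Balasubramanian and Bauer [13] used the uniqueness of the state on the sphere to prove error-correction thresholds for unitary Turaev–Viro models.

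In this paper we treat all finite topological state sums on compact oriented manifolds. We prove the factorization proposed by Wen and Wang at fixed small $\lambda$, and show that it holds exactly under the condition of Kong and Wen. Our main new tool is geometric: any $j$ simplices of a uniform subdivision can be retained in a triangulation of size $O(j)$. This bounds each term of order $j$ exponentially in $j$, however fine the subdivision.

The graded meshes used for this adapt ideas from mesh generation [14]. Our rule for grouping interaction vertices into polymers, and the exponential bound on their number, appear in [12]. Such rules go back to Fröhlich and Spencer [15], and the use of a finest partition is as in [16]. We use standard piecewise-linear (PL) topology, as presented in [17].

## 2. Partition Functions and Evolution Operators

All manifolds are compact, oriented and PL, of dimension $n\ge2$. The 0-simplices of every triangulation are ordered. A model consists of a finite set of labels for simplices of each dimension below $n$, together with amplitudes $A_0(F,\sigma)\in\mathbb C$. Here $F$ is a labelling, and $A_0(F,\sigma)$ is a fixed function of the labels on the ordered simplex $\sigma$ and its faces. For an $n$-simplex it may also depend on the orientation. Put
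$$Z_0(W)=\sum_F\ \prod_{\sigma\not\subset\partial W}A_0(F,\sigma)\prod_{\sigma\subset\partial W}A_0(F,\sigma)^{1/2},$$
with the boundary labels held fixed and the square roots chosen once and for all. This is a partition function if $W$ is closed, and the matrix of an evolution operator if $W$ is a cobordism. We write $\|\cdot\|$ for the largest modulus of an entry.

We assume the model is *topological*: $Z_0(W)$ depends only on the PL type of $W$ relative to its triangulated boundary. We also assume that a ball has nonzero state sum, since otherwise all state sums vanish.

Let $\mathcal A$ be the range of the idempotent $Z_0(S^{n-1}\times I)$. It is a commutative algebra with unit $Z_0(D^n)$ and dimension $Z_0(S^{n-1}\times S^1)$ [18]. For connected $M$ and $\xi\in\mathcal A$, let $Z_0(M;\xi)$ be the result of removing a ball from $M$ and inserting $\xi$. Inserting elements in several disjoint balls amounts to inserting their product. The models listed above have $\dim\mathcal A=1$ when $n\ge3$.

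Let $\mathcal V$ be a set of $n$-simplices, or equivalently of vertices of the dual complex. For $v\in\mathcal V$ we replace $A_0(F,v)$ by
$$A_0(F,v)+\lambda A_1(F,v),\qquad |A_1|\le1 .$$
Here $A_1(F,v)$ is any complex function of the labels on the faces of $v$, and it may vary with $v$. The perturbed state sum is
$$Z(M)=\sum_{C\subseteq\mathcal V}\lambda^{|C|}Z(M,C),\tag{1}$$
where $Z(M,C)$ uses $A_1$ on the configuration $C$ and $A_0$ elsewhere.

Let $K_C$ be the complex formed by the $n$-simplices that meet a member of $C$. Let $K_C^+$ be the complex formed by those that meet $K_C$. Suppose $K_C^+$ lies in the interior of a manifold $W$. A *retriangulation* of $(W,C)$ is any PL triangulation of $W$ that retains $K_C$ as an ordered subcomplex.

Retriangulations with the same boundary give the same $Z(W,C)$. To see this, let $J$ be the union of the members of $C$. A stellar subdivision at a simplex not in $J\cup\partial W$ changes only the interior of an unperturbed ball, so it preserves the sum. We may therefore pass to second derived subdivisions relative to $J\cup\partial W$. The simplices meeting $J$ now form a regular neighbourhood of $J$, identical in the two triangulations. The closure of its complement is an unperturbed manifold, so its state sum is also the same in both.

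In particular, a retriangulation with $t$ top-dimensional simplices gives
$$\|Z(W,C)\|\le c^{\,t},\tag{2}$$
with $c$ depending only on the model.

## 3. Configurations

Fix a triangulation $\Delta_0$ of $M$ with $N$ top-dimensional simplices, at most $k$ of which contain any 0-simplex. Place its $i$th 0-simplex at $Le_i$ in a Euclidean space with orthonormal basis $e_i$, and let $d$ be Euclidean distance. A linear subdivision $\Delta$ of $\Delta_0$ is *uniform* if each $n$-simplex has diameter at most $1$ and volume at least $\theta$. Thus $L$ measures the size of spacetime in lattice units. Edgewise subdivision [19] gives examples for every $M$ and all large $L$, with $\theta$ depending only on $n$.

Unless stated otherwise, $\Delta$ is uniform. Constants depend only on the model, $k$ and $\theta$. The constant $c$ may change from line to line, and we assume $L$ exceeds a suitable constant.

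If $M$ is closed, $\mathcal V$ consists of all $n$-simplices of $\Delta$. Otherwise it consists of those lying in simplices of $\Delta_0$ disjoint from $\partial M$, which we assume exist. In that case we also attach an unperturbed collar restoring the boundary triangulation $\partial\Delta_0$, so that $Z(M)$ acts between spaces independent of $L$. Distances between members of $\mathcal V$ are measured between their barycentres $x_v$.

Every point of $M$ has a coordinate at least $L/(n+1)$. So the open ball of that radius about it lies in the open star of a 0-simplex of $\Delta_0$. Hence a ball of radius $r\le L/(2n+2)$ has volume between $r^n/c$ and $cr^n$, and meets at most $c(1+r)^n$ simplices of $\Delta$.

For the point $x_v$, the closed star is a PL ball of one of finitely many combinatorial types. Fix a PL embedding in $\mathbb R^n$ for each type and rescale by $L$. This gives a chart $\phi$ with boundedly many linear pieces. It distorts distances by at most a constant factor $\beta\ge1$, where $\mathbb R^n$ has the sup norm. Put
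$$\rho=\frac{L}{100(n+1)\beta^2},\qquad Q(x,r)=\{y:\ |\phi(y)-\phi(x)|_\infty\le r\}.$$
For $r\le5\rho$ the *cube* $Q(x_v,r)$ is a PL ball inside the open star.

Call a PL ball $Q$ *clear of* $C$ if $\partial Q$ misses $K_C^+$. Each $K^+_{\{u\}}$ is connected, lies within distance 3 of $x_u$, and has diameter at most 5. If $Q$ is clear of $C$ and $u\in C$, this set lies wholly inside or wholly outside $Q$. We write $C\cap Q$ for the set of members inside.

The radii $s$ for which $K^+_{\{u\}}$ meets $\partial Q(x_v,s)$ lie in an interval of length $5\beta$. Therefore:

> $(*)$ If no cube $Q(x_v,s)$ with $0<s\le r$ is clear of $C$, then at least $r/(5\beta)$ members of $C$ lie within distance $\beta r+3$ of $v$.

Let $t(W,C)$ be the least number of $n$-simplices in a retriangulation of $(W,C)$ with standard boundary. This means $\partial\Delta_0$ if $W=M$, and the boundary of an $n$-simplex if $W$ is a ball inside $M$.

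**(I) Linear size.** *For every $C\subseteq\mathcal V$ we have $t(M,C)\le c(N+|C|)$. If $Q=Q(x_v,r)$ with $r\le\rho$, and $Y\ne\emptyset$ has $K_Y^+\subset\operatorname{int}Q$, then $t(Q,Y)\le c|Y|$.*

We prove this in three steps.

*Step 1: splitting.* Let $Q\subset\operatorname{int}W$ be a ball clear of $C$, and put $Y=C\cap Q$. We claim that
$$t(W,C)\le t(W,C\setminus Y)+t(Q,Y)+c_0,\tag{3}$$
with $c_0$ depending only on $n$.

Take a minimal retriangulation of $(W,C\setminus Y)$. The component $O$ of $\operatorname{int}W\setminus K_{C\setminus Y}$ containing $Q$ contains an open $n$-simplex. Cut this simplex into $c_0$ pieces, leaving its boundary alone, so that one piece $\sigma$ lies in its interior. By the PL disc theorem, any orientation-preserving PL homeomorphism $\sigma\to Q$ extends to a homeomorphism of $W$ supported in $O$. So we may replace $\sigma$ by a minimal retriangulation of $(Q,Y)$. This proves (3).

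*Step 2: configurations that do not split.* Let $1\le R\le\rho$. Let $W$ be either $M$, with $R=\rho$, or a cube of radius at most $3R$. Put $N_W=N$ in the first case and $N_W=1$ in the second. Suppose $K_Y^+\subset\operatorname{int}W$ and
$$|\{u\in Y: d(u,v)\le s\}|\ge\frac{s}{10\beta^2}\qquad(v\in Y,\ 1\le s\le R).\tag{4}$$
We claim that $t(W,Y)\le c(N_W+|Y|)$.

Put $h(x)=\min(R,\,1+\min_{v\in Y}d(x,x_v))$, a 1-Lipschitz function. Choose a maximal set $P\subset W$ whose distinct points satisfy $d(p,q)\ge\min(h(p),h(q))/10$. The balls of radius $h(p)/30$ about its points are disjoint. Comparing volumes, at most $cN_W$ points of $P$ have $h(p)\ge R/2$.

Every other point has $r\le h(p)<2r$ for some $r\in\{1,2,4,\dots\}$ with $r<R/2$. For each such $r$, choose a maximal subset of $Y$ with mutual distances exceeding $2r$. By (4) it has at most $c|Y|/r$ members. Each of these points $p$ lies within $4r$ of one of them, and comparing volumes allows only boundedly many points per member. Summing over $r$ gives
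$$|P|\le c(N_W+|Y|).$$

Now $W$ is a complex of at most $cN_W$ convex cells, each with boundedly many faces. These are the simplices of $\Delta_0$, or the intersections of the cube with the linear pieces of $\phi$. Intersect this complex with the Euclidean Voronoi decomposition of $P$, and call the resulting convex cell complex $\mathcal W$.

If $x\in W$ lies in the Voronoi cell of $p$, maximality gives $d(x,p)\le h(x)/10$. Hence $0.9h(x)\le h(p)\le1.1h(x)$. Comparing volumes again, each Voronoi cell meets boundedly many others within $W$. It also meets boundedly many of the original cells. So $\mathcal W$ has at most $c|P|$ cells, each with boundedly many faces.

We will repeatedly *extend by coning*. Given a triangulation of a subcomplex, this means triangulating the remaining cells, in order of increasing dimension, as cones on their boundaries. If each cell of the subcomplex has boundedly many pieces, so does each remaining cell.

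A cell of $\mathcal W$ meeting $K_Y^+$ contains a point where $h\le4$, so its diameter is below 1. Intersect these cells and their faces with $\Delta$, subdivide barycentrically, and extend by coning to $\mathcal W$. This triangulates $W$ with at most $c|P|$ simplices. Each simplex of $K_Y^+$ is a union of boundedly many of them.

To restore $K_Y$, let $K'$ consist of the simplices of $K_Y^+$ disjoint from $K_Y$. It contains the frontier of $K_Y^+$. Keep the new triangulation on $K'$ and outside $K_Y^+$. Use the original one on $K_Y$, and extend by coning over the other simplices of $K_Y^+$. This adds at most $c|Y|$ simplices.

It remains to standardize the boundary. For $W=M$, attach the collar $\partial\Delta_0\times I$ and extend by coning from its two ends. For a cube, attach a cone on the boundary and, after a bounded subdivision, delete an open simplex whose closure is interior to the cone. By the PL annulus theorem this only adds a collar. Either operation multiplies the size by at most a constant, so the claim follows.

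Without the size estimate, the last two paragraphs show that $(Q,Y)$ has a retriangulation with standard boundary for any PL ball $Q$ with $K_Y^+\subset\operatorname{int}Q$. One starts from any subdivision of $\Delta$ having $Q$ as a subcomplex.

*Step 3: induction.* Fix $v$ and its chart, and put $U=Q(x_v,5\rho)$. If a cube $Q\subset\operatorname{int}U$ contains $K_Y^+$ in its interior, then $t(Q,Y)=t(U,Y)$, because the two cubes differ by a collar. We prove by induction that
$$t(U,Y)+c_0\le c_1|Y|$$
for all nonempty $Y$ with $K_Y^+\subset\operatorname{int}Q(x_v,\rho)$, where $c_1$ is a suitable constant.

If some cube in $\operatorname{int}U$ is clear of $Y$ and contains a nonempty proper subset of $Y$, apply (3). Otherwise let $D<2\rho$ be the diameter of $\phi(K_Y^+)$, and put $R=\max(1,D/2)$. No cube $Q(x_u,r)$ with $u\in Y$ and $r<D/2$ is clear of $Y$, since it would have to contain all of $K_Y^+$. Then $(*)$ with $r=(s-3)/\beta$ gives (4) for $s\ge6$, while (4) is trivial for $s<6$. Step 2, applied to $Q(x_u,D+1)$, gives the required bound.

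Finally, consider $(M,C)$. If some cube $Q(x_v,r)$ with $v\in C$ and $r\le\rho$ is clear of $C$, apply (3), the bound just proved, and induction on $|C|$. Otherwise $(*)$ gives (4) with $R=\rho$, and Step 2 applies to $M$. This proves (I).

Thus for fixed $\Delta_0$ and $j$, the $j$-element configurations in uniform subdivisions have finitely many PL types. More importantly, (2) gives
$$\|Z(M,C)\|\le c^{\,N+|C|}\tag{5}$$
for every configuration, independently of $L$.

## 4. The Dilute Gas Limit

Let $M$ be connected, with no assumption on $\dim\mathcal A$. Let $\xi_v\in\mathcal A$ be the state sum of the single simplex $v$, with amplitude $A_1$, surrounded by an unperturbed collar. These elements are uniformly bounded. Let $\bar\xi$ be their average over $\mathcal V$.

**(II) Dilute gas formula.** *For every $g\in\mathbb C$, the state sum at $\lambda=g/|\mathcal V|$ satisfies*
$$\big\|Z(M)-Z_0(M;e^{g\bar\xi})\big\|\le\frac{c^N|g|^2e^{c|g|}}{|\mathcal V|}.\tag{6}$$

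In the notation of [5], every $\xi_v$ equals $-H$, and the limit is $Z_g(M)$.

To prove (6), compare (1) with the expansion of $Z_0(M;\prod_v(1+\lambda\xi_v))$. If the members of $C$ are pairwise disjoint, then $Z(M,C)=Z_0(M;\prod_{v\in C}\xi_v)$, so these terms agree. For $j\ge2$ there are at most $c|\mathcal V|^{j-1}/(j-2)!$ other $j$-element configurations. By (5), each contributes at most $c^{N+j}|\lambda|^j$ to the difference. Summing over $j$ gives a bound of the form (6).

Replacing the factors $1+\lambda\xi_v$ by $e^{\lambda\xi_v}$ one at a time changes their product by at most $c|\mathcal V||\lambda|^2e^{c|g|}$. Since $\|Z_0(M;\xi)\|\le c^N\|\xi\|$, this proves (II).

For closed manifolds, the only restriction on triangulations in [5] is bounded valence. This is not enough.

**(III) A counterexample.** *There are a perturbation of a Turaev–Viro model and triangulations of $S^3$ with bounded valence and $|\mathcal V|\to\infty$ such that $Z(S^3)\to\infty$ at $\lambda=g/|\mathcal V|$, for every $g>0$.*

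Use the representations of the symmetric group $G=S_3$. This model is the character expansion of a lattice gauge theory on the dual complex [20]. Its state sum is $6^{-n_0}$ times the average, over connections, of $\prod_f\delta(\mathrm{hol}_f)$. Here $n_i$ counts $i$-simplices, $f$ runs over dual faces, and $\delta=\sum_\pi\dim(\pi)\chi_\pi$ equals 6 at the identity and 0 elsewhere.

Let $A_1(F,v)=A_0(F,v)$ if all six 1-simplices of $v$ carry the trivial representation, and $A_1(F,v)=0$ otherwise. Let $\Gamma_C$ be the graph formed by the 1-simplices of the members of $C$, and let $e_C$ be their number. In $Z(S^3,C)$, the factor $\delta$ becomes 1 on each face dual to $\Gamma_C$. There are $6^{n_3-1}|\mathrm{Hom}(\pi_1(S^3\setminus\Gamma_C),G)|$ connections flat on the remaining faces. Since $n_0-n_1+n_2-n_3=0$, we get
$$Z(S^3,C)=6^{-1-e_C}\,|\mathrm{Hom}(\pi_1(S^3\setminus\Gamma_C),G)|>0 .$$

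Tie a trefoil in the core of a solid torus, and let $B$ be the exterior of this curve in the solid torus. Gluing $B$ to the exterior of a knot, matching meridians and longitudes, gives the exterior of its connected sum with a trefoil. Triangulate three pieces once and for all: an unknot exterior, $B$, and a solid torus whose core is a loop of $j$ edges. Give them collars ending in copies of one triangulated torus, compatibly with these gluings.

Join the first piece, $m$ copies of $B$, and the last piece. This triangulates $S^3$ with bounded valence and $O(m)$ tetrahedra. The loop of $j$ edges is now the connected sum of $m$ trefoils.

Choose $C$, with $|C|\le j$, so that $\Gamma_C$ contains this loop. Then $\pi_1(S^3\setminus\Gamma_C)$ surjects onto the knot group. The 3-colourings of the knot give at least $3^m$ homomorphisms from that group to $G$. All terms of (1) are positive, so for large $m$
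$$Z(S^3)\ge(g/|\mathcal V|)^j\,6^{-1-6j}\,3^m .$$
The right side tends to infinity, which proves (III).

## 5. Finite Coupling

We return to uniform subdivisions and state our main result.

**(IV) Stability.** *Suppose $\dim\mathcal A=1$. There are positive constants $\lambda_0,a,b,c$, depending only on the model, $k$ and $\theta$, with the following property. Put $\ell=\lfloor bL\rfloor$. For every perturbation and every complex $\lambda$ with $|\lambda|\le\lambda_0$,*
$$Z(M)=\exp\Big(\sum_{v\in\mathcal V}\sum_{j=1}^{\ell}f_j(v)\lambda^j\Big)\big(Z_0(M)+E\big),\qquad\|E\|\le c^N\Big(\frac{|\lambda|}{\lambda_0}\Big)^{\ell+1}.\tag{7}$$
*The numbers $f_j(v)$ satisfy $|f_j(v)|\le(2\lambda_0)^{-j}$. Each depends only on the geometric triangulation and the perturbation within distance $aj$ of $x_v$.*

We take $a=9\beta^2$ and $\ell=\lfloor\rho/(6\beta)\rfloor$.

*Step 1: weights.* Let $Q$ be a ball with $K_Y^+\subset\operatorname{int}Q$, retriangulated with standard boundary. Adding a collar does not change $Z(Q,Y)$, so this vector lies in $\mathcal A$. Hence $Z(Q,Y)=w_Q(Y)Z_0(Q)$ for a number $w_Q(Y)$. The construction proving (3) shows that
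$$Z(W,C)=w_Q(C\cap Q)\,Z(W,C\setminus Q)\tag{8}$$
whenever $Q\subset\operatorname{int}W$ is clear of $C$. Taking $W$ to be a slightly larger ball shows that $w_Q(Y)$ is independent of the retriangulation. By (2) and (I), cubes $Q(x_v,r)$ with $r\le\rho$ satisfy $|w_Q(Y)|\le c^{|Y|}$.

Now let $v\in X$ and $|X|\le\ell$. By $(*)$, some cube $Q(x_v,r)$ with $r\le6\beta|X|\le\rho$ is clear of $X$. It lies within $6\beta^2|X|$ of $x_v$. So it misses $K^+_{\{u\}}$ whenever $d(u,v)>a|X|$.

Call a ball *small* if it lies within $\beta\rho$ of some $x_v$. For $|X|\le\ell$, define $w(\emptyset)=1$ and
$$w(X)=w_Q(X\cap Q)\,w(X\setminus Q),\tag{9}$$
where $Q$ is any small ball clear of $X$ containing a member of $X$. We have just seen that one exists.

The choice does not matter. Suppose two choices $Q,Q'$ contain the subsets $Y,Y'$ of $X$. By induction on $|X|$, it suffices to check that
$$w_Q(Y)\,w_{Q'}(Y'\setminus Y)=w_{Q'}(Y')\,w_Q(Y\setminus Y').$$
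This is trivial if the balls are disjoint. Otherwise both lie within $3\beta\rho$ of some $x_v$, hence in the interior of a star $U$ of $\Delta_0$. By (8), both sides then equal $w_U(Y\cup Y')$.

Removing the members of $X$ one cube at a time gives $|w(X)|\le c^{|X|}$. It also gives
$$Z(M,X\cup C)=w(X)Z(M,C)\qquad\text{if } |X|\le\ell\text{ and }d(X,C)>a|X|.\tag{10}$$
If in addition $|X\cup C|\le\ell$, then likewise $w(X\cup C)=w(X)w(C)$.

*Step 2: polymers.* Call nonempty sets $X,Y\subseteq\mathcal V$ *compatible* if
$$d(X,Y)>a\min(|X|,|Y|,\ell).$$
A *polymer* is a nonempty set with no partition into two or more pairwise compatible parts. It is *short* if it has at most $\ell$ members, and *long* otherwise.

Compatibility passes to subsets. So the common refinement of two partitions of $C$ into pairwise compatible parts is another such partition. The finest one is therefore the unique partition of $C$ into pairwise compatible polymers.

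Let $\Lambda$ be the union of its long polymers, and let $X_1,\dots,X_p$ be its short ones. Applying (10) to the short polymers in order of increasing size gives
$$Z(M,C)=Z(M,\Lambda)\prod_iw(X_i).\tag{11}$$
In the same way, $w(C)=\prod_iw(X_i)$ if $|C|\le\ell$.

At most $c^m$ polymers of size $m$ contain a given $v$. To see this, start with the partition of such a polymer into singletons. While there are several parts, two are incompatible. Merge them, and record an edge between a closest pair of their members, marked by the size $s$ of the smaller part. This produces a spanning tree in which an edge marked $s$ has length at most $a\min(s,\ell)$.

The product of the marks is at most $2^{m-1}/m$. Indeed, merging parts of sizes $m_1\ge m_2$ gives, by induction, at most
$$\frac{2^{m_1-1}}{m_1}\,\frac{2^{m_2-1}}{m_2}\,m_2\le\frac{2^{m_1+m_2-1}}{m_1+m_2}.$$
There are at most $4^m$ rooted plane trees with $m$ nodes. Given one end of an edge marked $s$, there are at most $cs^n$ choices for the other. The number of polymers is therefore at most
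$$4^m\sum_{s_1\cdots s_{m-1}\le2^m}\ \prod_ics_i^n\ \le\ (4c)^m\,2^{(n+2)m}\Big(\sum_{s\ge1}s^{-2}\Big)^{m}.$$

*Step 3: summation.* We use the following theorem of Kotecký and Preiss [21], writing $\not\sim$ for incompatibility. Suppose a finite set of polymers has complex weights $z$ such that, for every $X$,
$$\sum_{Y\not\sim X}|z(Y)|e^{|Y|}\le|X|.$$
For a family $\mathcal L$ of polymers, let $\Xi(\mathcal L)$ be the sum of $\prod z(X)$ over its pairwise compatible subfamilies. Then $\Xi(\mathcal L)\ne0$, and
$$\log\Xi(\mathcal L)=\sum_{\mathcal X\subseteq\mathcal L}\Phi(\mathcal X),\qquad\sum_{\mathcal X\not\sim X}|\Phi(\mathcal X)|\le|X|.\tag{12}$$
The logarithm is the branch vanishing at $z=0$, and the first equation defines $\Phi$ by Möbius inversion. The notation $\mathcal X\not\sim X$ means that some member of $\mathcal X$ is incompatible with $X$.

Take $z(X)=\lambda^{|X|}w(X)$ for short polymers and $z(X)=0$ for long ones. Fix $\kappa\ge1$ large enough to serve as the constant in (5), in the bound on $w$, and in the count of polymers. Require also that at most $\kappa^m$ members of $\mathcal V$ lie within $a\min(m,\ell)$ of a given one.

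A polymer of size $m$ incompatible with $X$ has a member within that distance of $X$. So
$$\sum_{Y\not\sim X}|z(Y)|e^{|Y|}\le|X|\sum_{m\ge1}(e\kappa^3|\lambda|)^m\le|X|\qquad\text{for }|\lambda|\le\lambda_1:=\frac1{2e\kappa^3}.$$

Put $\lambda_0=\lambda_1/2$, assume $|\lambda|\le\lambda_0$, and set
$$\eta=(|\lambda|/\lambda_0)^{\ell+1},\qquad\varepsilon=|\mathcal V|\sum_{m>\ell}(|\lambda|/\lambda_1)^m .$$
Since $|\mathcal V|\le cNL^n$, we have $\varepsilon\le|\mathcal V|2^{-\ell}\eta\le cN\eta$.

Let $\Xi$ be the partition function of all polymers. Let $\Xi^\Lambda$ be that of the polymers compatible with each long polymer of $\Lambda$. By (11),
$$Z(M)=\sum_\Lambda\lambda^{|\Lambda|}Z(M,\Lambda)\,\Xi^\Lambda ,$$
where $\Lambda$ runs over unions of pairwise compatible long polymers. By (12), $|\Xi^\Lambda/\Xi|\le e^{|\Lambda|}$. Using (5) and then dropping the compatibility condition, we obtain
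$$\Big\|\frac{Z(M)}{\Xi}-Z_0(M)\Big\|\le\kappa^N\Big[\exp\Big(\sum_{X\text{ long}}(e\kappa|\lambda|)^{|X|}\Big)-1\Big]\le\kappa^N(e^\varepsilon-1).\tag{13}$$

Write $\log\Xi=\sum_vf(v)$, where
$$f(v)=\sum_{\mathcal X:\ v\in\bigcup\mathcal X}\frac{\Phi(\mathcal X)}{|\bigcup\mathcal X|}.$$
This function is holomorphic for $|\lambda|<\lambda_1$ and vanishes at $0$. Applying (12) to $X=\{v\}$ gives $|f(v)|\le1$. Its Taylor coefficients $f_j(v)$ therefore satisfy $|f_j(v)|\le\lambda_1^{-j}$.

So $\log\Xi$ differs from the exponent in (7) by at most $\varepsilon$. Together with (13) and $\eta\le1$, this gives
$$\|E\|\le\kappa^N(e^{2\varepsilon}-1)\le\kappa^Ne^{2cN}\eta ,$$
which is the bound in (7).

*Step 4: locality.* Let $\Xi_T$ be the partition function of the polymers contained in $T\subseteq\mathcal V$. Möbius inversion gives
$$f(v)=\sum_{S\ni v}\frac{G_S}{|S|},\qquad G_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\log\Xi_T .$$
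Temporarily give each simplex its own coupling constant. Then $G_S$ collects the monomials of $\log\Xi$ whose set of variables is exactly $S$. Hence only sets with $|S|\le j$ contribute to $f_j(v)$.

Let $v\in S$ and $|S|\le j\le\ell$. By Step 2, $\Xi_T=\sum_{X\subseteq T}\lambda^{|X|}w(X)$ for $T\subseteq S$. Choose any ball $Q$ containing $v$, clear of $S$, and within $6\beta^2j$ of $x_v$. Step 1 provides one. By (9),
$$\Xi_T=\Xi_{T\cap Q}\,\Xi_{T\setminus Q}.$$
If $Q$ does not contain all of $S$, this forces $G_S=0$. Otherwise $G_S$ is determined by the numbers $w_Q(X)$ with $X\subseteq S$, which are computed inside $Q$. This proves (IV).

We note two consequences. First, cut two closed manifolds along isomorphic hypersurfaces in their coarse triangulations, and exchange the pieces. Suppose the subdivisions and perturbations agree on all coarse simplices meeting the cuts. By locality, the exponential factors in (7) cancel exactly in the ratio of the products of partition functions before and after the exchange. These ratios were proposed as invariants in [8]. By (7) they converge exponentially fast to their topological values, provided the topological denominator is nonzero.

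Second, correlations decay exponentially. Let $M$ be closed with $Z_0(M)\ne0$. Take $L$ so large that the right side of (13) is at most $|Z_0(M)|/2$ for $|\lambda|\le\lambda_0$. Let $O_u,O_v$ be functions of the labels at distinct simplices $u,v$, bounded by 1. Then for $0<|\lambda|\le\lambda_0/2$,
$$|\langle O_uO_v\rangle-\langle O_u\rangle\langle O_v\rangle|\le c\,(2|\lambda|/\lambda_0)^{d(u,v)/c-2}.\tag{14}$$

To prove this, multiply the amplitudes at $u$ and $v$ by $1+sO_u$ and $1+s'O_v$. The correlation is $\partial_s\partial_{s'}\log Z(M)$ at $s=s'=0$. For $|s|,|s'|\le1/c$ the total perturbation has size at most $\lambda_0$. The terms of $\log\Xi$ depending on $s$ sum to at most 1 in modulus, by (12). Also $|\log(Z(M)/(\Xi Z_0(M)))|\le\log2$, by (13). Cauchy's estimate thus bounds the correlation by a constant.

By (11) and Step 4, a term of degree $j\le\ell$ in the expansion of $\log Z(M)$ can involve both $u$ and $v$ only if $d(u,v)\le aj$. Moreover $d(u,v)\le\sqrt2L\le c\ell$. So the correlation vanishes at $\lambda=0$ to order at least $d(u,v)/c-2$, and the Schwarz lemma gives (14).

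The order $\ell$ in (7) cannot grow faster than $L$, for a reason familiar from the toric code [22]. Take $\mathbb Z_2$ gauge theory on $T^2\times I$, with labels $F(e)=\pm1$ on 1-simplices. Choose a shortest edge loop in the perturbed region that is nontrivial in mod 2 homology. It has $p=O(L)$ edges $e$, and no two lie in one tetrahedron. Choose a tetrahedron $v_e\in\mathcal V$ containing each. Put $A_1(F,v_e)=A_0(F,v_e)F(e)$, and $A_1=0$ elsewhere. Gauge invariance gives $Z(M)=Z_0(M)+\lambda^pZ'$, where $Z'$ is a Wilson loop operator not proportional to $Z_0(M)$.

Finally, the hypothesis on $\mathcal A$ is necessary.

**(V) Instability.** *If $\dim\mathcal A>1$, there is a position-independent perturbation such that, for every $\lambda>0$, no scalar multiples of $Z(D^n)$ converge to $Z_0(D^n)$ as $L\to\infty$.*

A finite-dimensional commutative complex algebra without nilpotents is a product of copies of $\mathbb C$. So $\mathcal A$ contains an element $\xi$ that is either an idempotent other than $0$ and $1$, or nonzero with $\xi^2=0$. Subdivide the interior of an $n$-simplex, remove an interior simplex, and insert $\xi$. Let $A_1$ be the resulting state sum, without boundary factors, multiplied by a number $\mu>0$ ensuring $|A_1|\le1$.

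The insertions lie in disjoint balls for every configuration. Hence
$$Z(D^n)=(1+\lambda\mu\xi)^{|\mathcal V|}$$
exactly. This equals $1-\xi+(1+\lambda\mu)^{|\mathcal V|}\xi$ in the first case and $1+|\mathcal V|\lambda\mu\xi$ in the second. In both cases the line it spans converges to $\mathbb C\xi$, which does not contain $Z_0(D^n)=1$. This proves (V).

## 6. Conclusions

Call a model *stable* if every sufficiently small fixed perturbation has evolution operators that converge, after scalar normalization, to the topological ones under uniform subdivision. By (IV) and (V), a model is stable if and only if $Z_0(S^{n-1}\times S^1)=1$. This is the criterion of Kong and Wen. Stability is described in [7, 8] in terms of a renormalization flow on tensors. We have proved the criterion for amplitudes, and have not constructed such a flow.

Baez suggested that configurations of neighbouring interaction vertices must be understood before one can look for propagating degrees of freedom. Equation (7) sums all these configurations. For the Turaev–Viro and Crane–Yetter models, the triviality he found at couplings of order $1/|\mathcal V|$ persists in a disc of fixed radius. By (14) the correlation length at small coupling is bounded in lattice units, so no massless excitations appear there.

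Our results do not cover infinite label sets, perturbations reaching the boundary, or the general behaviour at fixed coupling when $\dim\mathcal A>1$. They also require control on the shape of the simplices, and (III) shows that bounded valence cannot replace it.
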